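# A short proof of the Bally–Löcherbach theorem on the emergence of common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Löcherbach proved a quantitative conditional propagation of chaos theorem for particle systems in which a common noise emerges from a collective perturbation. We give a short proof that compares the particle system directly with its limit. It uses no auxiliary particle system and no measurable selection of couplings. One elementary inequality gives both the error bound and the existence of the continuous-time flows. The bound has an explicit constant and holds on arbitrary partitions.

## 1. Known results and what is new

Consider $N$ interacting particles that all receive the same centred perturbation, typically a normalised sum of $N$ independent inputs. As $N\to\infty$, the perturbation becomes a common noise, and the particles become independent given that noise.

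Erny, Löcherbach and Loukianova proved this for a neuron model [ELL1]. They later obtained a rate of about $N^{-1/10}$ by a Komlós–Major–Tusnády coupling [ELL2]. Bally and Löcherbach [BL, Theorem 3.6] proved an abstract theorem that turns one-step errors into a Wasserstein bound uniform in the time step. In their central-limit setting it gives $\mathcal W_2^2=O(1/N)$.

Their proof is the only one I know, and their sequel [BL2] follows it and imports its main steps. It has three parts.

1. The particle scheme is compared with an auxiliary scheme. This uses two measurable selections of optimal couplings and a triple product space (Lemma 4.1 and Proposition 4.2).
2. The auxiliary scheme is compared with the limit by a second stability argument. Errors are summed over time, split into drift and martingale sums, and controlled by Gronwall's lemma (Propositions 4.3–4.6 and Theorem 4.7).
3. The flows are constructed using two further summation arguments of that kind (Lemmas 2.1 and 2.3).

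**The simplification.** We treat the two conditional expectations in the limit scheme as free parameters. It then suffices to compare one step of the two schemes from *deterministic* data. The resulting error term involves only the state and parameters of the limit scheme, so its mean does not depend on how the two schemes are coupled. We may therefore recouple them optimally at every step, without preserving the common-noise filtration.

This replaces parts 1 and 2 by a single one-step estimate (Section 4). The same inequality handles part 3 (Section 5). No result of [BL] is used.

**Credit.** Inequality (2) below is the splitting into mean and fluctuation from Milstein's mean-square analysis [MT]; see [AC] for its Wasserstein form. That centred coupling errors add in square is also the mechanism of [BL, Lemma 4.1]. Applying the law of large numbers to the limit particles is classical [S]. Step 3 of Section 4 is the usual duality argument for convexity of transport costs; see [ACJ] for duality applied to Markov processes. Dyadic refinement is the standard sewing argument [L, ABC, BL].

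## 2. Setting and statement

### Notation

Fix $N,m$ and $d_0\le d$. For $x\in(\mathbb R^d)^N$ and a function $g$ on $\mathbb R^d$, put
$$|x|^2=\frac1N\sum_i|x^i|^2,\qquad g_N(x)=\frac1N\sum_i g(x^i).$$
For $w\in\mathbb R^{d_0}$, let $\iota w\in(\mathbb R^d)^N$ have all its components equal to $(0,\dots,0,w)$. The map $\iota$ is a linear isometry.

We work with a filtration $(\mathcal F_t)$. We write $\|\cdot\|$ for the $L^2$ norm, and $L^2_t$ for the square-integrable $\mathcal F_t$-measurable variables in $(\mathbb R^d)^N$.

Let $\mathcal W_2(U,V)$ be the quadratic Wasserstein distance between the laws of $U$ and $V$. We use three textbook facts [V, Chapters 4–6]: the triangle inequality, the existence of optimal couplings, and Kantorovich duality,
$$\mathcal W_2^2(U,V)=\sup\big\{Eg(U)-Eh(V):\ g,h\in C_b,\ \ g(x)-h(y)\le|x-y|^2\ \ \forall x,y\big\}.\tag{1}$$

### The model

The deterministic data are:

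- a bounded $L_\varphi$-Lipschitz map $\varphi:\mathbb R^d\to\mathbb R^m$;
- a bounded continuous map $f$ from $\mathbb R^d$ to the symmetric positive definite $d_0\times d_0$ matrices, and an exponent $\kappa>0$;
- a measurable map $A_N:(\mathbb R^d)^N\to\mathbb R^{d_0\times d_0}$.

Each interval $[u,v]$, of length $\delta=v-u>0$, carries three $\mathcal F_v$-measurable objects:

- the individual increments $H^i_{u,v}(z,a)\in\mathbb R^d$, for $z\in\mathbb R^d$ and $a\in\mathbb R^m$;
- the centred collective perturbation $S_{u,v}(x)\in\mathbb R^{d_0}$;
- the centred, square-integrable common noise $W_{u,v}\in\mathbb R^{d_0}$.

The random fields are jointly measurable, and are square integrable at square-integrable $\mathcal F_u$-measurable arguments. We often omit the subscripts $u,v$, and we write $H(x,a)=(H^i(x^i,a))_{i\le N}$. Set
$$\mathcal F^W_t=\sigma(W_{u,v}:u\le v\le t),\qquad b_u(Y)=\big(E[f(Y^1)\mid\mathcal F^W_u]\big)^\kappa .$$
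The one-step particle scheme and limit scheme are
$$\Phi_{u,v}X=X+H(X,\varphi_N(X))+\iota S(X),$$
$$\widehat\Phi_{u,v}Y=Y+\Big(H^i\big(Y^i,E[\varphi(Y^i)\mid\mathcal F^W_u]\big)\Big)_{i\le N}+\iota\, b_u(Y)W .$$

### Hypotheses

**(H1)** The following independence properties hold.

- (a) The field $H_{u,v}$, the field $S_{u,v}$ and $\mathcal F_u\vee\mathcal F^W_v$ are mutually independent, and $W_{u,v}$ is independent of $\mathcal F_u$.
- (b) $\mathcal F_u$ and $\mathcal F^W_v$ are independent given $\mathcal F^W_u$.
- (c) If $Y$ has i.i.d. square-integrable components and is independent of $H$, then for every $a$ the pairs $(Y^i,H^i(Y^i,a))$ are i.i.d.

**(H2)** For deterministic arguments, $\Delta=H^i(z,a)-H^i(z',a')$ satisfies
$$|E\Delta|\le C_{stb}\,\delta\,(|z-z'|+|a-a'|),\qquad \|\Delta-E\Delta\|^2\le C_{stb}^2\,\delta\,(|z-z'|^2+|a-a'|^2).$$

**(H3)** For deterministic $x,y$,
$$\mathcal W_2^2(S(x),A_N(x)W)\le\delta\,\bar\varepsilon_N,\qquad \|(A_N(x)-A_N(y))W\|^2\le\bar L\,\delta\,|x-y|^2 .$$

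**(H4)** If the components of $Y\in L^2_u$ are i.i.d. given $\mathcal F^W_u$, then
$$\|(A_N(Y)-b_u(Y))W\|^2\le\delta\,\hat\varepsilon_N .$$

Hypotheses (H2)–(H4) are contained in Assumptions 1–3 of [BL], where $A_N(x)W$ is called $\overline S^N(x)$. There, square integrability and independence of $\mathcal F_u$ are assumed for $A_N(x)W$. They pass to $W$, because [BL] also assume that $A_N(z,\dots,z)$ tends to the invertible matrix $f(z)^\kappa$.

Hypothesis (H1) spells out the independence assumptions, which [BL] state more loosely, in the sense in which their proof uses them. Mutual independence is what makes the product construction in their Lemma 4.1 a coupling. We use (b) and (c) only to show that the limit scheme stays conditionally i.i.d., which they take to hold by construction (Remark 3.5 and Proposition 4.5). Clause (b) is automatic for an $(\mathcal F_t)$-Brownian motion, and (c) is automatic for i.i.d. fields $H^i$. Mutual independence and i.i.d. fields are explicit in [BL2, §2.1].

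### Flows

For a $\sigma$-field $\mathcal G$ and $\delta>0$, define a norm $[\,\cdot\,]$ on $L^2$ by
$$[\xi]^2=\delta^{-1}\|E(\xi\mid\mathcal G)\|^2+\|\xi-E(\xi\mid\mathcal G)\|^2 .$$
Let $\Theta_{u,v}:L^2_u\to L^2_v$ be maps with $\Theta_{u,u}=\mathrm{id}$. Take $\mathcal G=\mathcal F_u$ and $\delta=v-u$. Up to the value of the constant $c$, condition $\mathbf A(\beta)$ of [BL] says that for all $u\le r<v$ and $X,Y\in L^2_u$,
$$[\Theta_{u,v}X-X]^2\le c\,\delta\,(1+\|X\|^2),\tag{G}$$
$$[(\Theta_{u,v}X-X)-(\Theta_{u,v}Y-Y)]^2\le c\,\delta\,\|X-Y\|^2,\tag{L}$$
$$[\Theta_{u,v}X-\Theta_{r,v}\Theta_{u,r}X]^2\le c\,\delta^{1+\beta}(1+\|X\|^2).\tag{S}$$

For a partition $\pi=\{s=t_0<\dots<t_l=t\}$ with mesh $|\pi|$, put $\Theta^\pi=\Theta_{t_{l-1},t_l}\cdots\Theta_{t_0,t_1}$. Put $\Theta^n_{s,t}=\Theta^{\pi_n}$, where $\pi_n=\{s,t\}\cup(2^{-n}\mathbb Z\cap[s,t])$.

A *flow solution* is a family $\Theta^\infty_{s,t}:L^2_s\to L^2_t$ such that $\Theta^\infty_{r,t}\Theta^\infty_{s,r}=\Theta^\infty_{s,t}$ for $s<r<t$ and, for some constant $C$,
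$$\|\Theta^\infty_{s,t}X-\Theta^n_{s,t}X\|^2\le C(t-s)(1+\|X\|^2)\,2^{-n\beta}\qquad\text{whenever } t-s\le1.\tag{F}$$

### The theorem

**Theorem.** *Assume (H1)–(H4), and let $X\in L^2_s$ have components that are i.i.d. given $\mathcal F^W_s$. Put*
$$K=3+3\bar L+6C_{stb}^2(1+L_\varphi^2),\qquad \varepsilon_N=\frac{\|\varphi\|_\infty^2}{N}+\bar\varepsilon_N+\hat\varepsilon_N .$$

**A.** *For every partition $\pi$ of $[s,t]$,*
$$\mathcal W_2^2(\Phi^\pi X,\widehat\Phi^\pi X)\le\big(e^{(K+1)(t-s)}-1\big)\,\varepsilon_N .$$

**B.** *If $\Phi$ and $\widehat\Phi$ also satisfy $\mathbf A(\beta)$ for some $\beta>0$, then each has a unique flow solution, and the same bound holds for $\mathcal W_2^2(\Phi^\infty_{s,t}X,\widehat\Phi^\infty_{s,t}X)$.*

For $t\le T$, this implies the bound in the form stated in [BL],
$$e^{QT^2}\Big(\frac1N+\bar\varepsilon_N+\hat\varepsilon_N\Big),\qquad Q=\lambda^2(K+1)^2,\quad\lambda=\max(1,\|\varphi\|_\infty^2).$$
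Indeed, with $z=\lambda(K+1)T$ we have $\lambda(e^{(K+1)T}-1)\le ze^z\le e^{2z-1}\le e^{z^2}$.

The statement in [BL] omits the dependence of $Q$ on $\|\varphi\|_\infty$. That dependence is present in their proof (Proposition 4.3), and Section 6 shows that it cannot be removed.

## 3. One inequality

If $D,\xi\in L^2$ and $D$ is $\mathcal G$-measurable, then
$$\|D+\xi\|^2\le(1+\delta)\big(\|D\|^2+[\xi]^2\big).\tag{2}$$
To see this, let $p=E(\xi\mid\mathcal G)$. By orthogonality, the left side equals $\|D+p\|^2+\|\xi-p\|^2$. Moreover, $\|D+p\|^2\le(1+\delta)\|D\|^2+(1+\delta^{-1})\|p\|^2$.

We always iterate (2) in the same way. For nonnegative $w_k,c,\eta$ and $\delta_k=t_{k+1}-t_k$,
$$w_{k+1}\le(1+\delta_k)\big(w_k+c\delta_k(w_k+\eta)\big)\ \ \forall k
\quad\Longrightarrow\quad w_k+\eta\le e^{(c+1)(t_k-t_0)}(w_0+\eta)\ \ \forall k.\tag{3}$$
This holds because the hypothesis gives $w_{k+1}+\eta\le(1+\delta_k)(1+c\delta_k)(w_k+\eta)$.

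## 4. Proof of A

Fix a step $[u,v]$. Let $X\in L^2_u$ be arbitrary, and let $Y\in L^2_u$ have components that are i.i.d. given $\mathcal F^W_u$. We show that the components of $\widehat\Phi Y$ are i.i.d. given $\mathcal F^W_v$, and that
$$\mathcal W_2^2(\Phi X,\widehat\Phi Y)\le(1+\delta)\big(w+K\delta(w+\varepsilon_N)\big),\qquad w=\mathcal W_2^2(X,Y).\tag{4}$$
Part A then follows by induction along $\pi$ and (3), with $w_0=0$.

For a deterministic triple $\theta=(y,a,b)\in(\mathbb R^d)^N\times\mathbb R^m\times\mathbb R^{d_0\times d_0}$, define
$$\Psi(\theta)=y+H(y,a)+\iota\,bW,$$
$$\rho(\theta)=|\varphi_N(y)-a|^2+\bar\varepsilon_N+\delta^{-1}\|(A_N(y)-b)W\|^2 .$$

**Step 1: the limit scheme.** Let $Z=\big(Y,\ E[\varphi(Y^1)\mid\mathcal F^W_u],\ b_u(Y)\big)$, so that $\widehat\Phi Y=\Psi(Z)$.

Condition on $\mathcal F^W_v$. This freezes $W_{u,v}$ and the last two entries of $Z$. The $Y^i$ remain i.i.d. by (H1b). The field $H$ keeps its law and is independent of $Y$ by (H1a). So the components of $\Psi(Z)$ are conditionally i.i.d. by (H1c).

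The variance of $\varphi_N(Y)$ given $\mathcal F^W_u$ is at most $\|\varphi\|^2_\infty/N$. Since $W$ is independent of $Z$, hypothesis (H4) bounds the mean of the last term of $\rho(Z)$ by $\hat\varepsilon_N$. Hence
$$E\rho(Z)\le\varepsilon_N.\tag{5}$$

**Step 2: deterministic data.** Fix $x$ and $\theta=(y,a,b)$. Take an optimal coupling $(\sigma,\sigma')$ of $S(x)$ and $bW$, independent of $H$. By (H1a), the variables
$$x+H(x,\varphi_N(x))+\iota\sigma\qquad\text{and}\qquad y+H(y,a)+\iota\sigma'$$
have the laws of $\Phi x$ and $\Psi(\theta)$. Their difference is $x-y+\xi$, where
$$\xi=\Delta+\iota(\sigma-\sigma'),\qquad \Delta=H(x,\varphi_N(x))-H(y,a).$$

Take $\mathcal G$ trivial. Since $\sigma-\sigma'$ is centred and independent of $\Delta$, we have $[\xi]^2=[\Delta]^2+\|\sigma-\sigma'\|^2$. The map $\varphi_N$ is $L_\varphi$-Lipschitz, so (H2) gives
$$[\Delta]^2\le3C_{stb}^2\delta\big(|x-y|^2+|\varphi_N(x)-a|^2\big)
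\le3C_{stb}^2\delta\big((1+2L_\varphi^2)|x-y|^2+2|\varphi_N(y)-a|^2\big).$$
By (H3) and the triangle inequality along $S(x),\ A_N(x)W,\ A_N(y)W,\ bW$,
$$\|\sigma-\sigma'\|^2\le3\delta\bar\varepsilon_N+3\bar L\delta|x-y|^2+3\|(A_N(y)-b)W\|^2 .$$
Thus $[\xi]^2\le K\delta(|x-y|^2+\rho(\theta))$, and (2) yields
$$\mathcal W_2^2(\Phi x,\Psi(\theta))\le(1+\delta)\Big(|x-y|^2+K\delta\big(|x-y|^2+\rho(\theta)\big)\Big).\tag{6}$$

**Step 3: averaging.** Take an optimal coupling $(X',Y')$ of $X$ and $Y$. Extend $Y'$ to a copy $Z'=(Y',a',b')$ of $Z$ by sampling from the conditional law of $Z$ given $Y$.

For $g,h$ as in (1), the functions $g^*(x)=Eg(\Phi x)$ and $h^*(\theta)=Eh(\Psi(\theta))$ are bounded and measurable. The noises of the step are independent of $\mathcal F_u$, so
$$Eg(\Phi X)-Eh(\widehat\Phi Y)=Eg^*(X)-Eh^*(Z)=E\big(g^*(X')-h^*(Z')\big).$$
By (1), $g^*(x)-h^*(\theta)$ is at most the right side of (6). Since $\|X'-Y'\|^2=w$ and $E\rho(Z')\le\varepsilon_N$ by (5), the last expectation is at most the right side of (4). Taking the supremum over $g,h$ proves (4). ∎

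## 5. Proof of B

Let $\Theta$ satisfy $\mathbf A(\beta)$. Let $\pi$ be a partition of $[s,t]$, put $\tau=t-s$, and let $X,Y\in L^2_s$. Apply (2) and (3), first with (G) and $\eta=1$, then with (L) and $\eta=0$:
$$1+\|\Theta^\pi X\|^2\le M:=e^{(c+1)\tau}(1+\|X\|^2),\qquad
\|\Theta^\pi X-\Theta^\pi Y\|^2\le e^{(c+1)\tau}\|X-Y\|^2.\tag{7}$$
These bounds also hold at intermediate partition points.

Let $\pi'$ be obtained by adding at most one point to each interval of $\pi$. Start both schemes from $X$. On an interval $[u,v]$ of $\pi$, let $U,U'$ be their values at $u$. Let $r$ be the added point, with $r=u$ if there is none. The difference of the schemes at $v$ is $U-U'+\xi$, where
$$\xi=\big\{(\Theta_{u,v}U-U)-(\Theta_{u,v}U'-U')\big\}+\big\{\Theta_{u,v}U'-\Theta_{r,v}\Theta_{u,r}U'\big\}.$$
By (L), (S) and (7), $[\xi]^2\le2c\delta(\|U-U'\|^2+M|\pi|^\beta)$. So (2) and (3) give
$$\|\Theta^\pi X-\Theta^{\pi'}X\|^2\le\big(e^{(2c+1)\tau}-1\big)M|\pi|^\beta.\tag{8}$$

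*Existence.* Take $\pi=\pi_n$ and $\pi'=\pi_{n+1}$ in (8), and sum the square roots as a geometric series. Then $\Theta^n_{s,t}X$ converges in $L^2$ to a limit $\Theta^\infty_{s,t}X$ satisfying (F).

*Flow property.* We have $\Theta^n_{r,t}\Theta^n_{s,r}X=\Theta^{\pi_n\cup\{r\}}X$. The left side tends to $\Theta^\infty_{r,t}\Theta^\infty_{s,r}X$ by the uniform Lipschitz bound in (7). The right side tends to $\Theta^\infty_{s,t}X$ by (8).

*Uniqueness.* Condition (F) determines a flow solution on intervals of length at most $1$. The flow property then determines it on all intervals.

Apply this to $\Phi$ and $\widehat\Phi$. Since $L^2$ convergence implies $\mathcal W_2$ convergence, letting $n\to\infty$ in A with $\pi=\pi_n$ proves B. ∎

## 6. Two complements

### The central-limit setting

For completeness we also derive the rate $1/N$ announced in [BL, Theorem 1.1]. As in [BL, §5], let $W_{u,v}$ be the increments of a standard Brownian motion, and take
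$$S_{u,v}(x)=\frac1{\sqrt N}\sum_iV^i_{u,v}(x^i),\qquad A_N=\sqrt{f_N},\qquad\kappa=\tfrac12 .$$
The $V^i_{u,v}(x^i)$ are independent and centred, with covariance $\delta f(x^i)$ and fourth moment at most $M_4\delta^2$. The function $f$ is $L_f$-Lipschitz in operator norm, and $f_*I\le f\le f^*I$ with $f_*>0$.

**Corollary.** *In this setting, under (H1) and (H2), the Theorem applies with $K$ independent of $N$ and $\varepsilon_N=O(1/N)$.*

As in [BL], the input is the following central limit theorem, which played no part in the proof of the Theorem.

> **Bonis** [B, Section 5, case $m=2$]. If $\zeta_1,\dots,\zeta_N\in\mathbb R^{d_0}$ are independent and centred, $\sum_i\operatorname{Cov}\zeta_i=NI$ and $E|\zeta_i|^4\le M$, then $\mathcal W_2^2\big(N^{-1/2}\sum_i\zeta_i,\ \mathcal N(0,I)\big)\le C(d_0,M)/N$.

It is stated there for $N>4$. For $N\le4$, the trivial bound $2d_0$ suffices.

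*Proof of the Corollary.* Taking $\zeta_i=\delta^{-1/2}A_N(x)^{-1}V^i(x^i)$ gives the first half of (H3), with $\bar\varepsilon_N=f^*C(d_0,M_4/f_*^2)/N$.

For symmetric matrices $P,P'\ge\sqrt{f_*}\,I$ and $D=P-P'$,
$$\operatorname{tr}\big(D(P^2-P'^2)\big)=\operatorname{tr}(DPD)+\operatorname{tr}(DP'D)\ge2\sqrt{f_*}\,|D|_{HS}^2 .$$
Cauchy–Schwarz gives the classical bound $|P-P'|^2_{HS}\le|P^2-P'^2|^2_{HS}/(4f_*)$; compare [HA]. Also $\|DW\|^2=\delta|D|_{HS}^2$. Finally, for deterministic $x,y$ and conditionally i.i.d. $Y$,
$$|f_N(x)-f_N(y)|_{HS}^2\le d_0L_f^2|x-y|^2,\qquad E\big|f_N(Y)-E[f(Y^1)\mid\mathcal F^W_u]\big|_{HS}^2\le \frac{d_0(f^*)^2}{N}.$$
So the rest of (H3) and (H4) hold, with $\bar L=d_0L_f^2/(4f_*)$ and $\hat\varepsilon_N=d_0(f^*)^2/(4f_*N)$. ∎

The fourth-moment condition is the one in [BL, §5]. It fails for a compensated unit-rate Poisson increment, whose fourth moment is $\delta+3\delta^2$. We therefore make no claim about the separate application in [BL, §6] to collective perturbations with Poisson jumps. Jumps in $H$ are allowed.

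### The dependence on $\|\varphi\|_\infty$ is necessary

Take $d=d_0=m=1$, $H^i_{u,v}(z,a)=\delta a$ and $f=A_N=1$. Let $S$ and $W$ be the increments of two independent Brownian motions. Let $\varphi(z)=\max(-R,\min(z,R))$, and let the $X^i$ be i.i.d. uniform on $\{-R,R\}$. Then, for every $R$,
$$C_{stb}=L_\varphi=1,\qquad \bar L=\bar\varepsilon_N=\hat\varepsilon_N=0.$$

Put $\bar X=N^{-1}\sum_iX^i$. After the single step $[0,1]$, the averages of the components in the two schemes are $2\bar X+S_{0,1}$ and $\bar X+W_{0,1}$. Averaging is $1$-Lipschitz, so
$$\mathcal W_2(\Phi_{0,1}X,\widehat\Phi_{0,1}X)\ge\sqrt{1+4R^2/N}-\sqrt{1+R^2/N}.$$
This is unbounded in $R$. Hence $Q$ cannot depend on $C_{stb}$, $L_\varphi$ and $\bar L$ alone.

## References

- **[ABC]** A. Alfonsi, V. Bally, L. Caramellino, *Stochastic sewing lemma on Wasserstein space*, arXiv:2410.17096.
- **[AC]** J. M. Altschuler, S. Chewi, *Shifted composition III: local error framework for KL divergence*, arXiv:2412.17997.
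- **[ACJ]** A. Alfonsi, J. Corbetta, B. Jourdain, *Evolution of the Wasserstein distance between the marginals of two Markov processes*, arXiv:1606.02994.
- **[B]** T. Bonis, *Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem*, Probab. Theory Related Fields 178 (2020); arXiv:1905.13615.
- **[BL]** V. Bally, E. Löcherbach, *Emergence of common noise: quantitative conditional propagation of chaos*, arXiv:2606.23433.
- **[BL2]** V. Bally, E. Löcherbach, *Conditional propagation of chaos for systems of particles with polynomial interactions*, arXiv:2611.26022.
- **[ELL1]** X. Erny, E. Löcherbach, D. Loukianova, *Conditional propagation of chaos for mean field systems of interacting neurons*, arXiv:1909.02925.
- **[ELL2]** X. Erny, E. Löcherbach, D. Loukianova, *Strong error bounds for the convergence to its mean field limit for systems of interacting neurons in a diffusive scaling*, arXiv:2111.05213.
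- **[HA]** J. L. van Hemmen, T. Ando, *An inequality for trace ideals*, Comm. Math. Phys. 76 (1980).
- **[L]** K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).
- **[MT]** G. N. Milstein, M. V. Tretyakov, *Stochastic Numerics for Mathematical Physics*, Springer, 2004.
- **[S]** A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
- **[V]** C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
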